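\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}

\begin{document}
\title[Smooth structure of the Calabi-Yau cover]{On the smooth structure of the Calabi-Yau cover of a symplectic $4$-orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen attached a symplectic Calabi-Yau $4$-manifold $\tilde Y$ to each member $X$ of a class of symplectic $4$-orbifolds with vanishing canonical class, and showed that for $b_1(X)=0$ it is an integral homology $K3$ surface or a rational homology $T^4$. We prove that the homology tori are always diffeomorphic to $T^4$. We prove that the homology $K3$ surfaces are diffeomorphic to $K3$, except possibly when the non-Du Val part of the singular set of $X$ consists of exactly three points of type $\frac13(1,1)$. With the same exception, the deck transformations of odd prime order are smoothly conjugate to holomorphic maps. The $K3$ case uses pseudoholomorphic rulings. The torus case uses Toledo's rigidity theorem and a tower of branched coverings of complex hyperbolic space.
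\end{abstract}
\maketitle

\section{Introduction and the main results}

This paper concerns the closed symplectic $4$-orbifolds $X$ introduced by Chen in \cite{C1}. They are defined by three conditions.
\begin{itemize}
\item[(i)] The class $c_1(K_X)$ vanishes in rational cohomology.
\item[(ii)] The singular set is a disjoint union of surfaces $\Sigma_i$, with isotropy of order $m_i$, and of points $q_j$, with isotropy groups $G_j\subset U(2)$. We write $m_j$ for the index of $H_j:=G_j\cap SU(2)$ in $G_j$, and call $q_j$ \emph{Du Val} if $m_j=1$.
\item[(iii)] The number $n:=\operatorname{lcm}\{m_i,m_j\}$ is greater than $1$.
\end{itemize}

Chen constructs a cyclic orbifold covering $Y\to X$ of degree $n$, the \emph{Calabi-Yau cover}. Its minimal resolution $\tilde Y$ is a symplectic $4$-manifold which is Calabi-Yau, i.e., has trivial canonical bundle, and carries a symplectic $\Z_n$-action. By Theorem 1.2 of \cite{C1}, $\tilde Y$ is a $T^2$-bundle over $T^2$ if $b_1(X)>0$. For $b_1(X)=0$ that theorem determines the homology of $\tilde Y$. It is a rational homology $T^4$, and equals $Y$, if the singular set of $X$ consists of
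\begin{itemize}
\item[(T3)] nine points of type $\frac13(1,1)$, or
\item[(T5)] five points of type $\frac15(1,2)$.
\end{itemize}
Otherwise it is an integral homology $K3$ surface. This leaves open the fundamental group and the smooth structure of $\tilde Y$, and hence whether the construction can produce new Calabi-Yau manifolds.

Our main result determines the smooth structure in all cases but one. Write $\zeta_n=\exp(2\pi i/n)$.

\begin{theorem}\label{main}
Suppose $b_1(X)=0$.
\begin{itemize}
\item[(1)] In the cases {\rm(T3)} and {\rm(T5)}, $\tilde Y$ is diffeomorphic to $T^4$. Moreover, $X$ is diffeomorphic as an orbifold to the quotient of $(P\otimes\R)/P$ by multiplication by $\zeta_n$, where $P=\Z[\zeta_3]^2$ and $P=\Z[\zeta_5]$ respectively.
\item[(2)] In all other cases $\tilde Y$ is diffeomorphic to the $K3$ surface, except possibly when $X$ has no singular surface and its non-Du Val points are exactly three points of type $\frac13(1,1)$.
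\end{itemize}
In particular, $\tilde Y$ is diffeomorphic to $K3$ or $T^4$ whenever $n\neq3$.
\end{theorem}

We deduce this from a theorem on group actions.

\begin{theorem}\label{action}
Let $M$ be a symplectic Calabi-Yau $4$-manifold with $b_1(M)=0$ or $4$. Let a group $G$ of prime order $p$ act symplectically on $M$ so that the resolution of $M/G$ is rational. If $p=3$, assume that $M^G$ does not consist of exactly three points. Then $M$ is diffeomorphic to $K3$ or $T^4$. If $p$ is odd, $M$ admits a $G$-invariant complex structure.
\end{theorem}

Thus if $b_1(X)=0$, $n$ is an odd prime and all $H_j$ are trivial, then outside the exceptional case $X$ admits a complex structure, and its orbifold fundamental group is $\Z_n$ or $P\rtimes\Z_n$. For these orbifolds this answers Problem 1.3(2) and (4) of \cite{C1}. We do not claim that the complex structure is compatible with the given symplectic form. For large primes no hypothesis on the quotient is needed.

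\begin{corollary}\label{large}
A symplectic Calabi-Yau $4$-manifold with $b_1=0$ which has a symplectomorphism of prime order $p\geq11$ is diffeomorphic to $K3$.
\end{corollary}

The closest earlier result on smooth structures is Theorem 1.1 of \cite{C2}. It treats Calabi-Yau manifolds with $b_1>0$ when the quotient is irrational ruled, or is rational with $G=\Z_2$. More recently, Jo and Park \cite{JP} proved that Chen's orbifolds with isolated singularities have nonnegative orbifold Euler number and finitely many singularity types. Baraglia \cite{Ba} studied the fixed-point data of prime order actions on $K3$ preserving an almost complex structure with $c_1=0$. Those results do not identify $\tilde Y$. For holomorphic actions on $K3$ surfaces see \cite{AST}.

The exceptional case occurs for holomorphic actions, and we have not been able to settle it. It would follow from a positive answer to the next question.

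\begin{problem}
Let $D$ be a union of three disjoint symplectic $(-3)$-spheres in $\CP^2\#10\overline{\CP^2}$ of total class $-3K$. Is $D$ holomorphic for some complex structure?
\end{problem}

Here every exceptional class has intersection $3$ with $D$ and every ruling has degree $6$ on $D$, which puts it beyond both methods that we use for homology $K3$ surfaces.

Section 2 sets up rulings of the resolution of $M/G$. Section 3 proves the results above, assuming one theorem on families of pointed spheres. Section 4 proves that theorem.

\section{Rulings of the resolution}

Let $M$ and $G$ be as in Theorem \ref{action}. If $b_1(M)=0$, then $M$ is an integral homology $K3$ surface and no fixed point is Du Val (\cite{C1}, Theorem 3.1). If $b_1(M)=4$, then $M/G$ is of type (T3) or (T5) (\cite{C2}, Theorem 1.2(3)).

Let $(Z,\omega)$ be the symplectic resolution of $M/G$, with canonical class $K$. We may take $[\omega]$ rational. The preimage $D=\bigcup D_i$ of the singular set is the disjoint union of the image $B$ of the fixed surfaces and of Hirzebruch--Jung chains. By \cite{C1}, Section 1,
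\begin{equation}\label{CY}
K+\Delta=0,\qquad \Delta=\sum d_iD_i,\qquad 0<d_i<1,\qquad pd_i\in\Z,
\end{equation}
where $d_i=(p-1)/p$ on the components of $B$.

Call a tame almost complex structure $J$ on $Z$ \emph{adapted} if it is integrable near $D$ and makes $D$ holomorphic. We use the following standard modification (cf.\ \cite{Si}). If a $J$-curve has only nodes outside the region where $J$ is integrable, then $J$ can be made integrable near the whole curve. The curve stays holomorphic, and $J$ is unchanged near any given compact part of that region. Indeed, one linearizes at the nodes and uses a holomorphic line bundle as a model along the rest of the curve. In particular, adapted structures exist.

Given a complex structure near $D$, we can contract the chains and complete the $G$-covering of $Z\setminus D$ to a branched covering. The result is equivariantly diffeomorphic to $M$, because regular neighborhoods are unique up to isotopy and diffeomorphisms of lens spaces are isotopic to isometries \cite{Bo}. So an adapted $J$ gives an invariant almost complex structure on $M$, whose first Chern class vanishes rationally by \eqref{CY}.

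We say that $(Z,D)$ is \emph{complex} if $D$ is holomorphic for some complex structure on $Z$ inducing the given orientations.

\begin{lemma}\label{complex}
A complex structure on the oriented manifold $M$ makes it a $K3$ surface or a complex torus. In particular, Theorem \ref{action} holds if $(Z,D)$ is complex.
\end{lemma}

\begin{proof}
The surface is K\"ahler since $b_1$ is even, and it has $b_2^+=3$. Its canonical class is therefore a Seiberg--Witten basic class. By Taubes \cite{Ta} the only basic class of $M$ is $0$. Now apply the classification of surfaces.
\end{proof}

An \emph{exceptional class}, resp.\ a \emph{fiber class}, is the class of a symplectic sphere of square $-1$, resp.\ $0$. For every tame $J$ such a class has a stable $J$-sphere representative, which for a fiber class may be taken through any point. A \emph{standard basis} $H,E_1,\dots,E_N$ is one given by a diffeomorphism with $\CP^2\#N\overline{\CP^2}$ such that $K=-3H+\sum E_i$. Then $E_i$ is exceptional and $H-E_i$ is a fiber class. For these facts see \cite{LL,MS}.

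A class of positive area is \emph{nef} if it is nonnegative on all $J$-curves. For generic adapted $J$, the index and adjunction formulas show that an irreducible curve of negative square is a component of $D$ or an embedded $(-1)$-sphere.

\begin{lemma}\label{ruling}
Let $F$ be a fiber class with $F\cdot D_i\geq0$ for all $i$. There are an adapted $J$ and a smooth map $f:Z\to S^2$ whose fibers are $J$-curves of class $F$, with the following properties. Outside finitely many special fibers, $f$ is a sphere bundle with fibers transverse to $D$. Near each special fiber $J$ is integrable, and $f$ is holomorphic for a suitable chart on $S^2$.
\end{lemma}

\begin{proof}
For generic adapted $J$, the class $F$ is nonnegative on the curves of negative square, so it is nef by the light cone lemma. The stable spheres of class $F$ cover $Z$ and are pairwise disjoint. The irreducible ones are embedded and regular, and foliate an open set. The reducible ones are nodal trees of embedded spheres \cite{LZ} of negative square, so there are at most $b_2(Z)$ of them.

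Call a fiber special if it is reducible, is tangent to $D$, or contains a node of $D$. Make $J$ integrable near the special fibers one at a time, reducible ones first. We leave $J$ unchanged near the fibers already treated, and near one smooth fiber, so that $F$ stays nef. A neighborhood of a treated fiber is a blow-up of the product of a disc and $\CP^1$.

Whenever all reducible fibers have been treated, the space of fibers is a closed surface, hence a sphere. By positivity of intersections, each $D_i$ with $F\cdot D_i>0$ is a branched covering of it. The Riemann--Hurwitz formula then bounds the number of special fibers independently of $J$, so the process stops.
\end{proof}

The next lemma rests on the rigidity of three points on a sphere. Compare the treatment of trigonal curves in \cite{O}.

\begin{lemma}\label{three}
If in addition $F\cdot D\leq3$, then $(Z,D)$ is complex.
\end{lemma}

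\begin{proof}
Since $F\cdot\Delta=2$, we have $F\cdot D=3$. Choose a complex structure on $S^2$ extending the charts at the special values. Identify each non-special fiber conformally with $\CP^1$ by sending its three points on $D$ to $0,1,\infty$. This gives smooth local trivializations whose transition functions are constant M\"obius maps. They define a complex structure off the special fibers, for which $D$ is holomorphic. Near a special fiber the trivializations are $J$-holomorphic, so there this structure equals $J$ and extends over the fiber.
\end{proof}

\begin{lemma}\label{classes}
{\rm(1)} If $Z\neq\CP^2$, there is a fiber class $F$ with $F\cdot D_i\geq0$ for all $i$.

{\rm(2)} A nef class $x\in H^2(Z;\Z)$ with $x^2=0$ and $K\cdot x\leq0$ is a multiple of a fiber class, or of $3H-E_1-\dots-E_9$ for some standard basis.
\end{lemma}

\begin{proof}
(1) If $b_2(Z)=2$, take a fiber class of least area, which gives a ruling for every $J$. Otherwise take $F=H-E_1$ in a reduced basis, as in \cite{C1}, Section 4. By the light cone lemma we need only consider components of negative square, and these are spheres. Let $aH-\sum b_iE_i$ be the class of one of them. If $a>0$, adjunction gives $b_1\leq a$. If $a\leq0$, the same inequality follows from the explicit forms in Lemmas 3.3 and 3.4 of \cite{C2}.

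(2) This is immediate if $b_2(Z)\leq3$. Otherwise Cremona transformations give $x=aH-\sum b_iE_i$ with $b_1\geq b_2\geq\dots\geq0$ and $a\geq b_1+b_2+b_3$. Since $\sum b_i\leq3a$,
\begin{align*}
a^2=\sum b_i^2&\leq b_1^2+b_2^2+b_3(3a-b_1-b_2)\\
&\leq a^2-(a-b_1)(b_1-b_3)-(a-b_2)(b_2-b_3).
\end{align*}
Equality forces either $a=b_1$, or $b_i\in\{0,a/3\}$ for all $i$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Two preliminary cases}

\begin{lemma}
Theorem \ref{action} holds for $p=2$.
\end{lemma}

\begin{proof}
Here $\chi(M)=24$, and $M$ is the double cover of $Z$ branched along $B$, which has class $-2K$. If $Z=\CP^2$, then $B$ is a smooth symplectic sextic, so it is isotopic to a complex curve \cite{ST}.

Otherwise Lemmas \ref{classes}(1) and \ref{ruling} give a ruling with $F\cdot B=4$. It lifts to a torus fibration $M\to S^2$ which is holomorphic near its singular fibers. This fibration is relatively minimal, as $M$ is spin. Such a fibration with nonzero Euler number is diffeomorphic to a complex elliptic surface, by the classification of Kas, Moishezon and Matsumoto (\cite{Ma}; \cite{GS}, Section 8.3). In both cases Lemma \ref{complex} applies.
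\end{proof}

From now on $p$ is odd, and we show that $(Z,D)$ is complex. Let $S$ be the invariant sublattice of $H^2(M;\Z)/\text{torsion}$. It has signature $(1,\rho-1)$. Up to scaling the form by $p$, $S\otimes\Q$ is the orthogonal complement of the chains in $H^2(Z;\Q)$.

\begin{lemma}\label{isotropic}
If $b_1(M)=0$, then $S$ has a nonzero isotropic vector or $(Z,D)$ is complex.
\end{lemma}

\begin{proof}
The lattice $S$ is even and $p-1$ divides $22-\rho$. So $\rho$ is even, and $\det S=-p^a$ for some $a$. For $\rho\geq6$ apply Meyer's theorem. If $\rho=4$, then $p\in\{3,7,19\}$, so $\det S$ is not a $p$-adic square and $S$ is isotropic over $\Q_p$. At the other primes $S$ is even unimodular of rank $4$, hence isotropic, and the Hasse--Minkowski theorem applies. If $\rho=2$, then $p\in\{3,5,11\}$, $a\leq2$ and $p^a\equiv1\pmod4$. So $S$ is isotropic unless $p=5$ and $\det S=-5$.

In this last case the Lefschetz formula gives $\chi(M^G)=-1$. By Edmonds' formula (see the proof of Theorem 3.2 in \cite{C1}), $b_1(M^G)$ is the number of cyclotomic summands of $H^2(M)$, so it is at most $5$. Hence there is exactly one fixed surface of positive genus, and it has genus $2$ and square $2$. A fixed sphere would span with it a sublattice of determinant $-4$, which is impossible. So there is exactly one isolated fixed point.

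By \eqref{CY}, $K^2=\frac{32}5-\frac95$ if that point has type $\frac15(1,1)$, and $K^2=\frac{32}5-\frac25$ if it has type $\frac15(1,2)$. Only the second number is an integer. Thus $b_2(Z)=4$, and $D$ contains a $(-3)$-sphere with coefficient $\frac25$.

Take $F$ from Lemma \ref{classes}(1). Then $F\cdot B\geq2$ because $B$ has positive genus. A fiber has at most three components, so it cannot contain the $(-3)$-sphere. Hence $2=F\cdot\Delta\geq\frac85+\frac25$. This gives $F\cdot D=3$, and Lemma \ref{three} applies.
\end{proof}

\subsection{Reduction to Kodaira fibers}

In this subsection assume that $S$ has a nonzero isotropic vector. Fix a generic adapted $J$. We begin with the usual reflection argument for $K3$ surfaces.

\begin{lemma}\label{nef}
There is a nef class $x$ with $x^2=0$ which is orthogonal to the chains.
\end{lemma}

\begin{proof}
Let $\omega_0$ be the projection of $[\omega]$ to $S\otimes\Q$. It differs from $[\omega]$ by a positive combination of the components of the chains, so it is positive on every other irreducible curve. Choose an isotropic $x\in S$ with $\omega_0\cdot x$ positive and minimal.

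Suppose $x\cdot C<0$ for an irreducible curve $C$, and let $\tilde C$ be its reduced preimage in $M$. Then $\tilde C^2<0$ by the light cone lemma. Let $C_1$ be a component of $\tilde C$. By adjunction $C_1^2\geq-2$ is even. Either $\tilde C=C_1$, or $\tilde C$ has $p$ components. In the second case $C_1\cdot(\tilde C-C_1)$ is nonnegative and even, because $C_1\cdot gC_1=C_1\cdot g^{-1}C_1$. In both cases the components of $\tilde C$ are therefore orthogonal and of square $-2$. The product of the reflections in them sends $x$ to $x+(x\cdot C_1)\tilde C\in S$, contradicting minimality.
\end{proof}

We have $K\cdot x\leq0$ by \eqref{CY}. If $x$ is a multiple of a fiber class $F$, then $F\cdot D=F\cdot B=2p/(p-1)\leq3$, and $(Z,D)$ is complex. By Lemma \ref{classes}(2) we may thus assume that
\[
e:=3H-E_1-\dots-E_9
\]
is nef. Since $K\cdot e=0$, it is orthogonal to every $D_i$.

The $(-1)$-spheres orthogonal to $e$ are disjoint, by the light cone lemma. For $j>9$, a stable sphere of class $E_j$ is connected and has all its components in $e^\perp$. Hence these components have negative square, and are among those $(-1)$-spheres and the $D_i$. Make $J$ integrable near all these curves. They support an effective divisor of class $K+e=\sum_{j>9}E_j$. As long as $K\cdot(K+e)=K^2$ is negative, one of its components is a $(-1)$-curve, which we blow down. We arrive at a manifold $Z_0$ with $K^2=0$.

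An exceptional class orthogonal to $e$ has intersection $-1$ with $\sum_{j>9}E_j$, so it is one of these $E_j$. Thus $H^2(Z_0)=\langle H,E_1,\dots,E_9\rangle$, and the canonical class of $Z_0$ is $-e$.

The image of $\Delta$ has class $e$ and is orthogonal to each of its components. By Kodaira's classification it equals $\sum_{k=1}^r c_k\Phi_k$, where the $\Phi_k$ are disjoint divisors having the types of non-multiple elliptic fibers, smooth ones included. We have
\[
[\Phi_k]=\nu_ke,\qquad \nu_k\in\Z_{>0},\qquad pc_k\in\{1,\dots,p-1\},\qquad \sum \nu_kc_k=1 .
\]
Let $\ell_k$ be the log canonical threshold of $\Phi_k$:
\[
\begin{array}{c|cccccccc}
\text{type}&I_b&II&III&IV&I_b^*&IV^*&III^*&II^*\\ \hline
\ell&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6
\end{array}
\]

\begin{lemma}\label{euler}
We have $c_k<\ell_k\leq c_k+1/p$ and
\[
\chi(M)=12\Big(p-r(p-1)+p\sum c_k\Big).
\]
\end{lemma}

\begin{proof}
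We drop the index $k$. By \eqref{CY}, $K+\Delta$ is the pull-back of the corresponding divisor on $Z_0$. Since $\Delta$ has normal crossings and coefficients less than $1$, we get $c<\ell$. Since $\Delta$ is effective, each blow-up is centered at a singular point of the reduced total transform of some $\Phi$.

A component of multiplicity $\mu$ in the total transform of $\Phi$ has coefficient $d\equiv c\mu\pmod1$ in $\Delta$. So it lies outside $D$ exactly when $p\mid\mu$. The total transform has square zero, so some component lies in no chain. For that component either $d=(p-1)/p$, or $d=0$ and $p\mid\mu$. Hence $\ell-c\leq(1-d)/\mu\leq1/p$.

The Euler number of the preimage $\tilde\Phi$ of $\Phi$ in $M$ depends only on the combinatorics of the total transform. To compute it, perform the same blow-ups on a holomorphic elliptic fibration over a disc with central fiber of type $\Phi$. Take the normalized base change of degree $p$ and contract the preimages of the chains. The result is smooth, and its canonical class vanishes on the components of the fiber. So it is the minimal model of the base change. Its central fiber has threshold $p(\ell-c)$.

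A fiber with threshold $\ell$ has Euler number $12(1-\ell)+b$, where $b$ is the order of the pole of the $j$-invariant. Therefore
\[
\chi(\tilde\Phi)-p\chi(\Phi)=12(1-p\ell+pc)-12p(1-\ell)=12(pc-p+1).
\]
Now sum over $k$ and use $\chi(Z_0)=12$.
\end{proof}

We also need some lattice theory in $H^2(Z_0)$. Let $\Lambda=\langle e,E_9\rangle^\perp$. This is the negative definite $E_8$ lattice, with simple roots
\[
\alpha_0=H-E_1-E_2-E_3,\qquad \alpha_i=E_i-E_{i+1}\quad(1\leq i\leq7).
\]
The isometries of $H^2(Z_0)$ fixing $e$ form the affine Weyl group, which preserves the set of standard bases. It is generated by the Weyl group of $\Lambda$ and the translations
\[
x\mapsto x+(x\cdot e)v-\big(x\cdot v+\tfrac12v^2(x\cdot e)\big)e,\qquad v\in\Lambda.
\]
By reflections in the components of $\Phi_k$, any class positive on $e$ can be made nonnegative on those components. This does not change its intersections with the components of the other $\Phi_l$. Recall also that root subsystems of $\Lambda$ of type $A_2$, $3A_2$, $D_s$ or $E_s$ are unique up to the Weyl group. The irreducible ones span primitive sublattices, except for $D_8$.

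\begin{lemma}\label{lattice}
{\rm(1)} If $\lambda\in\Lambda\setminus2\Lambda$ and $4\mid\lambda^2$, then $F_\lambda:=2E_9+\lambda+(1-\lambda^2/4)e$ is a fiber class.

{\rm(2)} Let $\Phi$ be of type $IV$ or of starred type, with $[\Phi]=\nu e$ and $\nu$ odd. For a suitable standard basis, all components of $\Phi$ lie in $\Lambda$, except for one of multiplicity $1$.
\end{lemma}

\begin{proof}
(1) The class $H-E_1$ has this form. Translations change $\lambda$ by arbitrary elements of $2\Lambda$, and the Weyl group is transitive on the nonzero isotropic vectors of $\Lambda/2\Lambda$.

(2) Omit a component of multiplicity $1$. If the others span a primitive sublattice of $e^\perp/e\cong\Lambda$, a translation moves them into $\Lambda$. This leaves $I_4^*$. Label its chain $\beta_2,\dots,\beta_6$, with tips $\beta_0,\beta_1$ at $\beta_2$ and $\beta_7,\beta_8$ at $\beta_6$. As $\beta_1,\dots,\beta_8$ span a sublattice of index $2$ in $e^\perp/e$, we may assume that $\beta_1+\beta_3+\beta_5+\beta_7$ is $0$ or $e$ modulo $2$. Its sum with $\beta_0+\beta_3+\beta_5+\beta_8$ is $e$ modulo $2$. So after relabeling it is divisible by $2$. Its half and $\beta_1,\dots,\beta_8$ then span a complement of $\Z e$ in $e^\perp$, which a translation moves to $\Lambda$.
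\end{proof}

\subsection{Homology $K3$ surfaces}

Suppose $b_1(M)=0$. By Lemma \ref{isotropic} we may assume that we are in the situation of Lemma \ref{euler}, with $\chi(M)=24$. Since $\sum c_k\leq1$, there are two possibilities:
\begin{itemize}
\item[(a)] $r=2$, $\nu_1=\nu_2=1$ and $c_1+c_2=1$;
\item[(b)] $r=1$, $c_1=1/p$ and $\nu_1=p$.
\end{itemize}
In (a) we may assume $c_1\leq(p-1)/2p$. Then $\ell_1\leq(p+1)/2p$, so $\Phi_1$ is starred, or $p=3$ and $\Phi_1$ has type $IV$. In (b) we have $1/p<\ell_1\leq2/p$. So $\Phi_1$ has type $IV$ or $I_b^*$ if $p=3$, and type $IV^*$, $III^*$ or $II^*$ if $p\geq5$.

For type $IV$ with coefficient $\frac13$, the triple point is blown up once and the exceptional curve is not in $D$. No other blow-up is possible there. So (b) with type $IV$ means that $M^G$ consists of three points, which we have excluded. Four cases remain.

\medskip
\noindent{\bf Case (1): $\Phi_1$ has type $I_b^*$.} Here $\nu=\nu_1$ is $1$ or $3$. Put $s=b+4$. By Lemma \ref{lattice}(2), in the usual coordinates on $\Lambda$ with $\epsilon_i\cdot\epsilon_j=-\delta_{ij}$, the components in $\Lambda$ are $\epsilon_i-\epsilon_{i+1}$ for $i<s$, and $\epsilon_{s-1}+\epsilon_s$. Take
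\[
\lambda=\begin{cases}-\nu(\epsilon_1+\epsilon_2+\epsilon_7+\epsilon_8)&\text{if }s\leq6,\\
-\nu(\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4)&\text{if }s=7,8.\end{cases}
\]
Then $F=F_\lambda$ has intersection $\nu$ with one component of multiplicity $2$. As $F\cdot\Phi_1=2\nu$, it is orthogonal to all the other components. In (a), make $F$ nonnegative on the components of $\Phi_2$ by reflections, and note that $F\cdot\Phi_2=2$. In both (a) and (b) the pull-back of $F$ to $Z$ satisfies the hypotheses of Lemma \ref{three}.

\medskip
\noindent{\bf Case (2): (a) with type $IV^*$, $III^*$ or $II^*$.} We may take the components of $\Phi_1$ in $\Lambda$ to be $\alpha_0,\dots,\alpha_{s-1}$, with $s=6,7,8$ respectively. Let $F=H-E_8$ if $s\leq7$, and $F=H-E_1$ if $s=8$. Then $F$ meets one component of multiplicity $2$ once and is orthogonal to the others. We conclude as in Case (1).

\medskip
\noindent{\bf Case (3): (a) with type $IV$.} We may take the components of $\Phi_1$ to be $H-E_{3i-2}-E_{3i-1}-E_{3i}$ for $i=1,2,3$. After reflections, $H$ is nonnegative on the components of $\Phi_2$. Let $E_{10}$ be the exceptional class over the triple point. Then $F=H-E_{10}$ is orthogonal to the three components of $D$ over $\Phi_1$, and $F\cdot\Phi_2=3$. Lemma \ref{three} applies.

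\medskip
\noindent{\bf Case (4): (b) with $p\geq5$.} Here we use blowing down and isotopy, in the manner of \cite{LM,GSt}. The divisor $\Phi=\Phi_1$ has normal crossings and $Z$ is obtained by blowing up nodes. So we may perform the blow-downs symplectically, and it suffices to show that $(Z_0,\Phi)$ is complex. There is a complex model with the same type and with $[\Phi]=-pK$. It is obtained from a rational elliptic surface with such a fiber by a logarithmic transformation of order $p$ on a smooth fiber. By Lemma \ref{lattice}(2), the components have the same expressions in suitable standard bases of $Z_0$ and of the model.

The largest multiplicity in $\Phi$ is $1/\ell_1\geq p/2$. So there are adjacent components $A,A'$ of multiplicities $(p-1)/2$ and $(p+1)/2$. Let $R$ be the union of the other components. After a translation, $E_9\cdot A=E_9\cdot A'=1$, and $E_9$ is orthogonal to the other components that lay in $\Lambda$. Since $E_9\cdot\Phi=p$, it is orthogonal to all of $R$.

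The primitive closure of the span of the components of $\Phi$ is obtained by adjoining $\Phi/p$. The multiplicity of $A$ is prime to $p$, so the components of $R$ span a primitive sublattice. After applying the Weyl group we may therefore assume that they are among $\alpha_0,\dots,\alpha_7$. Make the same changes of basis in the model.

An exceptional class which is nonnegative on the components of a normal crossing symplectic divisor is represented by a symplectic sphere in general position with it \cite{MO}. Blow down $E_9$ in this way, obtaining $Z_1$. The images of $A$ and $A'$ are $(-1)$-spheres meeting at two points. Forget them for the moment, and blow down $E_8,\dots,E_1$ in turn. At each step $E_j$ is either a component of the image of $R$ or is nonnegative on all its components. It meets at most two other components, once each. We end with $\CP^2$ containing a symplectic line or nothing, and this is standard by Gromov and Taubes.

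Thus $(Z_1,R)$ arises from a standard pair by a prescribed sequence of blow-ups. Each center is a specified node, a general point of a specified component, or a general point of the manifold. These loci are connected. Hence $(Z_1,R)$ is symplectic deformation equivalent to the corresponding pair in the model, compatibly with the bases.

Along this deformation choose a generic path $J_t$ making $R$ holomorphic, and making the given spheres $A,A'$ holomorphic at the two ends. Every simple $J_t$-sphere $C\not\subset R$ has $K\cdot C\leq-1$. A degeneration of $A$ would therefore have the form $C+R'$ with $R'\neq0$ supported on $R$. Then $C^2=-1-2A\cdot R'+R'^2<-1$, contrary to adjunction. So $A$, and likewise $A'$, persists as an embedded $J_t$-sphere.

Each of the two meets a component of $R$ at most once. There are no triple points, because the dual graph of $\Phi$ is a tree. A tangency between $A$ and $A'$ has real codimension $2$ and is avoided. So $R\cup A\cup A'$ is isotopic through normal crossing divisors to a complex divisor. Blowing up the appropriate point of $A\cap A'$ shows that $(Z_0,\Phi)$ is complex.

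\medskip
This proves Theorem \ref{action} for $b_1(M)=0$.

\subsection{Homology tori}

Suppose $b_1(M)=4$. The rational cohomology ring of $M$ is that of $T^4$ (\cite{RS}; see Lemma 2.3 of \cite{C1}). Hence spheres in $M$ are rationally null-homologous, and $M$ contains no irreducible $J$-curve of negative square.

\begin{lemma}\label{torusruling}
There is a ruling of $Z$ as in Lemma \ref{ruling} in which $D$ consists of $N$ disjoint sections and of the fiber components of square less than $-1$. It has five special fibers.
\begin{itemize}
\item In case {\rm(T3)}, $N=6$. Three fibers are stars, formed by a $(-3)$-sphere and three $(-1)$-spheres, each of the latter meeting two sections. The other two are pairs of $(-1)$-spheres, each meeting three sections.
\item In case {\rm(T5)}, $N=5$. All five fibers are stars, formed by a $(-2)$-sphere and two $(-1)$-spheres, each of the latter meeting two sections.
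\end{itemize}
No two sections meet a common component in every star.
\end{lemma}

\begin{proof}
Consider (T3), where $b_2(Z)=13$. Let $g$ generate $G$. For $0\neq a\in H^1(M)$, the class $a\cup g^*a$ is a nonzero isotropic vector of $S$. Since $B=\emptyset$, the class $x$ of Lemma \ref{nef} has $K\cdot x=0$, so Lemma \ref{euler} applies. All coefficients are $\frac13$ and $\chi(M)=0$. Hence $r=3$, all $\nu_k=1$, and all $\Phi_k$ have type $IV$.

Make $E_9$ nonnegative on their components. Then two components of each $\Phi_k$ lie in $\Lambda$. Let $\theta_k$ be their sum, and let $\theta_4\in\Lambda$ be a root orthogonal to this $3A_2$. For $\lambda=\theta_4-\theta_1-\theta_2-\theta_3$, the fiber class $F=F_\lambda$ has intersection $1$ with six components of $D$ and $0$ with the other three.

Consider (T5), where $K^2=-2$ and $b_2(Z)=12$. The group $H_1(Z\setminus D)=\Z_5\oplus H_1(M)_G$ has order at least $25$. Its order is the index of the span of the $D_i$ in its primitive closure, and that span has determinant $5^5$. So its orthogonal complement has rank $2$ and determinant $-5$. The complement is even because it is orthogonal to $K$. It therefore contains a class $y$ in the forward cone with $y^2=2$.

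Put $F=y+K$. Then $F^2=0$ and $K\cdot F=-2$. It has intersection $1$ with the five $(-3)$-spheres and $0$ with the five $(-2)$-spheres. The preimage in $M$ of a $(-1)$-sphere $E$ has nonnegative square, so $y\cdot E\geq1$ and $F\cdot E\geq0$. Thus $F$ is nef for generic $J$, and it is a fiber class by Lemma \ref{classes}(2).

In both cases apply Lemma \ref{ruling}. A component of a reducible fiber which is not in $D$ has square $-1$ or $-2$, by \eqref{CY}. In the latter case it would miss $D$ and lift to $M$, which is impossible. A $(-1)$-component $E$ has $E\cdot\Delta=1$ and meets at most two other components. If it meets two, it has multiplicity at least $2$ and meets no section, so $E\cdot\Delta<1$. Hence $E$ meets only one. The listed fibers follow, and $b_2(Z)$ gives their number.

The difference of two sections has square $-6$. If they met a common component in every star, only the pairs of $(-1)$-spheres would contribute to this square, and it would be at least $-2$.
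\end{proof}

This ruling is a family of stable $N$-pointed spheres with smooth total space. Its classifying map satisfies the hypotheses of Theorem \ref{rigid} below. That theorem gives a holomorphic family with the same kinds of fibers and the same monodromy. A Lefschetz fibration with sections is determined by its monodromy (cf.\ \cite{BH}); here we use that the identity component of the diffeomorphism group of an $N$-pointed sphere is contractible. So $(Z,D)$ is complex. This completes the proof of Theorem \ref{action}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
In the cases (T3) and (T5), Theorem \ref{action} makes $Y$ a complex torus with a holomorphic $\Z_n$-action. The action is linear when a fixed point is taken as origin. The lattice is a free $\Z[\zeta_n]$-module, which gives (1).

For (2), let $p$ be a prime dividing $n$. By Theorem 1.1 of \cite{C1}, the subgroup $\Z_p$ fixes a surface in $Y$, or fixes a point at which it acts nontrivially on the canonical line. An automorphism of a tree of spheres has a fixed point, and the resolution $\tilde Y\to Y$ is crepant. So $\Z_p$ has a non-Du Val fixed point in $\tilde Y$, and the resolution of $\tilde Y/\Z_p$ is rational by Proposition 1.0 of \cite{C1}. Theorem \ref{action} therefore applies, unless $n$ is a power of $3$ and $\Z_3$ fixes exactly three points of $\tilde Y$.

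In that event the Lefschetz formula shows that the nontrivial part of the $\Z_3$-module $H^2(\tilde Y;\Q)$ has dimension $14$. If $9\mid n$, this part is a vector space over $\Q(\zeta_9)$, which is impossible. So $n=3$, and $X$ has no singular surface.

Suppose $H_j$ is nontrivial at a non-Du Val point. Then $\Z_3$ preserves a sphere in the corresponding exceptional tree. This sphere has two fixed points, with weights $(a,w-a)$ and $(-a,w+a)$, where $a,w\not\equiv0\pmod3$. One of $w\pm a$ vanishes, which gives a fixed surface, a contradiction. So the non-Du Val points of $X$ are three points of type $\frac13(1,1)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{large}.}
If some fixed point is not Du Val, the resolution $Z$ of the quotient is rational and Theorem \ref{action} applies. Otherwise $Z$ has $K^2=0$ and $b_1=0$, so $b_2^-(Z)=4+5b_2^+(Z)\leq19$. The number $k$ of fixed points then satisfies $k(p-1)\leq19$ and $k\equiv24\pmod p$. This is impossible for $p\geq11$. \qed

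\section{A successive branched covering procedure}

\subsection{The statement}

Let $(N,p)=(6,3)$ or $(5,5)$, and put $d=N-3$. The boundary of $\overline\M_{0,N}$ consists of the divisors $\partial_{ij}$, where two points come together, and for $N=6$ also the divisors $\partial_{ijk}$.

\begin{theorem}\label{rigid}
Let $u:S^2\to\overline\M_{0,N}$ be a smooth map which meets the boundary at exactly five points. Assume that near these points $u$ is holomorphic and transverse to each boundary divisor. Assume further:
\begin{itemize}
\item[(1)] at three of the points if $N=6$, and at all five if $N=5$ (the \emph{cone points}), $u$ meets $d$ of the divisors $\partial_{ij}$;
\item[(2)] at each remaining point (a \emph{cusp}), $u$ meets only a divisor $\partial_{ijk}$;
\item[(3)] no $\partial_{ij}$ is met at all the cone points.
\end{itemize}
Then there is a holomorphic map $u_0$ with the same properties whose monodromy in $\pi_1(\M_{0,N})$ is conjugate to that of $u$, after an orientation-preserving diffeomorphism of $S^2$ matching the five points.
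\end{theorem}

Let $\B$ be complex hyperbolic $d$-space, with holomorphic sectional curvature $-1$ and K\"ahler form $\omega_\B$. We use the Deligne--Mostow uniformization \cite{DM} with all weights equal to $2/N$.

\begin{itemize}
\item The complement of the divisors $\partial_{ijk}$ is $\B/\Gamma$ for a lattice $\Gamma$, and $\overline\M_{0,N}$ is its toroidal compactification \cite{GKS}. The quotient map is branched exactly along the $\partial_{ij}$, to order $p$.
\item The preimage of $\partial_{ij}$ is a disjoint union of complex hyperplanes, which we call the \emph{mirrors} of \emph{color} $\{i,j\}$. The mirrors are locally finite, and two which meet are orthogonal.
\item A loop around a cone point of $u$ acts with a single fixed point, and by a scalar on the tangent space there. A loop around a cusp acts by a unitary transvection.
\item For $N=6$, the mirrors are the orthogonal complements of the vectors of norm $1$ in the unimodular Hermitian lattice $\Z[\zeta_3]^{3,1}$ \cite{ACT}. In particular, a point on three mirrors is represented by a lattice vector of norm $-1$.
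\end{itemize}

Let $\Sigma$ be the complement of the five points and $\pi=\pi_1(\Sigma)$. Let $O$ be the orbifold obtained by filling in the cone points with order $p$. In both cases $\chi(O)=-2$. Let $\Gamma'$ be the image of $\pi$ in $\Gamma$.

\begin{lemma}\label{toledo}
The group $\Gamma'$ is isomorphic to $\pi_1^{orb}(O)$ and preserves a complex geodesic $L\subset\B$, with $L/\Gamma'\cong O$. The induced holomorphic map $u_0:S^2\to\overline\M_{0,N}$ satisfies the hypotheses of Theorem \ref{rigid}.
\end{lemma}

\begin{proof}
Let $\partial_2$ and $\partial_3$ be the sums of the two kinds of boundary divisors. The canonical class of $\overline\M_{0,N}$ is $-\frac12\partial_2$ for $N=5$, and $-\frac25\partial_2-\frac15\partial_3$ for $N=6$. So the orbifold log canonical class is
\[
\kappa=\tfrac3{10}\partial_2\quad(N=5),\qquad \kappa=\tfrac4{15}\partial_2+\tfrac45\partial_3\quad(N=6).
\]
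In both cases $\deg u^*\kappa=d+1$. The class $\kappa$ is represented by $\frac{d+1}{4\pi}\omega_\B$; for the cusps see \cite{Mu}. Hence
\[
\int u^*\omega_\B=4\pi=-2\pi\chi(O).
\]
This is the case of equality in the Milnor--Wood inequality. By Toledo's theorem \cite{To} and its version for punctured surfaces \cite{KM}, a surface group representation attaining equality preserves a complex geodesic, and acts on it as the holonomy of a complete hyperbolic structure on the surface. Apply this to a torsion-free normal subgroup of finite index in $\pi_1^{orb}(O)$. Its invariant geodesic $L$ is unique, hence $\Gamma'$-invariant. The loops around the cusps are parabolic, so $L/\Gamma'\cong O$ has finite area.

The geodesic $L$ contains the fixed points of the loops around the cone points. By (3), it lies in no mirror. So $u_0$ is not contained in the boundary, and at each of the five points it meets the divisors that $u$ meets. The area of $L/\Gamma'$ is $4\pi$, so $\deg u_0^*\kappa=\deg u^*\kappa$. As $\kappa$ is a positive combination of all the boundary divisors, these intersections are transverse and there are no others.
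\end{proof}

Thus $u$ and $u_0$ have the same monodromy in $\Gamma$. We shall lift this equality to $\pi_1(\M_{0,N})$ by removing the mirrors in several steps. The faithfulness of $\pi_1^{orb}(O)\to\Gamma$ enters through the following lemma.

\begin{lemma}\label{big}
Let $A\subset\Sigma$ be a properly embedded subsurface with compact boundary. Suppose the fundamental group of each component of $A$ maps to a finite or parabolic subgroup of $\Gamma'$. Then the fundamental group of some component of $\Sigma\setminus A$ surjects onto $\pi$.
\end{lemma}

\begin{proof}
A simple closed curve with at least two punctures on each side is hyperbolic in $\Gamma'$. So every curve of $\partial A$ bounds a disc with at most one puncture. The maximal such discs are disjoint. Their complement carries all of $\pi$, so it does not lie in $A$.
\end{proof}

\subsection{The construction}

A \emph{stage} is a manifold $W^\circ$ obtained from $\B$ by repeating the following operation finitely many times: remove a $\pi$-invariant union $\N$ of mirrors, and pass to the universal cover. Here the mirrors of $W^\circ$ are the components of the preimages of the mirrors of $\B$. Let $W$ be the metric completion of $W^\circ$. Its mirrors are the closures of those of $W^\circ$.

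The map $u$ lifts to a map $\tilde u:\tilde\Sigma\to W^\circ$ from the universal cover of $\Sigma$, avoiding all mirrors. There is a unique lift of the $\pi$-action to $W$ for which $\tilde u$ is equivariant.

\begin{lemma}\label{cat}
Each $W$ is a complete ${\rm CAT}(-\frac14)$ space with convex mirrors. If $x$ is not on the mirror $m$, and $y$ is a point or ideal point of $m$, then the geodesic $[x,y)$ misses $m$.
\end{lemma}

\begin{proof}
We claim that over a small ball about $z\in\B$, each component of the preimage in $W$ is the completed universal cover of the complement of some of the mirrors through $z$. Call such a component a \emph{chart}. Allcock \cite{A} proved that these completed covers along orthogonal arrangements retain the upper curvature bound of the base, here $-\frac14$, and that the completion does not change the weak homotopy type. So the claim implies, by the Cartan--Hadamard theorem, that $W$ is ${\rm CAT}(-\frac14)$ and $W^\circ$ is contractible. Linking numbers in $W^\circ$ then show that meridians of distinct mirrors of $\N$ are independent in $H_1(W^\circ\setminus\N)$. This gives the claim at the next stage.

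A mirror is locally the fixed set of an isometry, so it is convex. If $[x,y)$ met $m$, it would stay in $m$ from some first point on. Near that point use ball coordinates $(z,t)$ with $m=\{t=0\}$, in which the removed mirrors depend only on $z$. With the $z$-component of the geodesic held fixed, its $t$-component minimizes energy. So it solves an Euler--Lagrange system whose coefficients are bounded and measurable in time, and smooth in $t$ and its momentum. By symmetry $t\equiv0$ is a solution. Uniqueness for this system gives a contradiction.
\end{proof}

A \emph{sheet} of $W$ is the closure of a component of the preimage of $L$ in $W^\circ$. Its \emph{cone points} are its points over the cone points of $O$. Call a sheet $C$ \emph{good} if it is $\pi$-invariant and if, at each of its cone points, either all or none of the $d$ mirrors have been removed.

A good sheet is convex. Indeed, where all $d$ mirrors have been removed, the tangent cone of $W$ is a product of $d$ flat cones of infinite angle. The tangent cone of $C$ is embedded in it isometrically, by $z\mapsto(a_1z,\dots,a_dz)$ with all $a_i\neq0$. So geodesics of $C$ are local geodesics of $W$.

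We start with $W=\B$ and $C=L$, and take steps of two kinds.
\begin{itemize}
\item[(I)] First, for each cone point $s$ of $O$ in turn, $\N$ is the union of the mirrors through the points of $C$ over $s$.
\item[(II)] Then, for each color in turn, $\N$ is the union of all remaining mirrors of that color.
\end{itemize}
We show that after each step the new stage $W'$ has a good sheet over $C$. By convexity a mirror contains at most one point or ideal point of $C$. Hence every invariant sheet over $C$ is good. In a step (II) the mirrors of $\N$ are disjoint from each other and from $C$. For a step (I) we have the following.

\begin{lemma}\label{disjoint}
In a step {\rm(I)}, mirrors $m,m'$ through distinct points $c,c'$ of $C$ over $s$ are disjoint.
\end{lemma}

\begin{proof}
Suppose they meet. They are distinct, so they have different colors. Let $\phi,\phi'$ be the angles they make with $C$, and let $q$ be the point of $m\cap m'$ nearest to $c$. By orthogonality the triangle $cqc'$ has angle at least $\pi/2$ at $q$. Its other angles are at least $\phi$ and $\phi'$. Comparison with curvature $-\frac14$ gives
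\begin{equation}\label{triangle}
1<\cosh\big(\tfrac12\operatorname{dist}(c,c')\big)\leq\cot\phi\cot\phi'.
\end{equation}
Let $\bar c$ and $\gamma\bar c$, with $\gamma\in\Gamma'$, be the images of $c$ and $c'$ in $L$. The images of $m,m'$ are $a^\perp$ and $(\gamma a')^\perp$, where $a,a'\in\C^{d,1}$ are unit normals of two distinct mirrors through $\bar c$. If $d=2$, this gives $\phi+\phi'=\pi/2$, contradicting \eqref{triangle}.

Let $d=3$. Write $\C^{3,1}=V_0\oplus V_1$ orthogonally, with $V_0$ corresponding to $L$, and decompose vectors accordingly. The generators of $\Gamma'$ act on $V_1$ by scalars, hence so does $\gamma$. Since $\langle a,a'\rangle=0$, and $a_0,a_0'$ are nonzero and proportional,
\[
|\langle a_1,\gamma a_1'\rangle|=|a_0||a_0'|,\qquad
|\langle a_0,\gamma a_0'\rangle|=|a_0||a_0'|\cosh\big(\tfrac12\operatorname{dist}(\bar c,\gamma\bar c)\big).
\]
As $\langle a,\gamma a'\rangle=0$, it follows that $\gamma\bar c=\bar c$.

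So $[c,c']$ projects to a closed broken geodesic in $L$ with corners at cone points. Its length is at least $2l$, where $l$ is the distance from $\bar c$ to the nearest other cone point of $L$. Represent that point by a lattice vector $b$ of norm $-1$. Then $|\langle b,a\rangle|=\sinh(l/2)\sin\phi$ is the modulus of a nonzero element of $\Z[\zeta_3]$, so it is at least $1$. The same holds for $\phi'$. Hence $\cot\phi\cot\phi'<\sinh^2(l/2)<\cosh l$, again contradicting \eqref{triangle}.
\end{proof}

\subsection{Pushing the map toward the sheet}

Fix one step, and let $h=\operatorname{dist}(\cdot,C)$. Choose, $\Gamma'$-invariantly, small closed balls about the cone points of $L$ and small closed horoballs at the cusps of $\Gamma'$. We require that, even after a slight enlargement, they are disjoint and meet only mirrors through their centers. A \emph{piece} is a component of the preimage in $W$ of one of them which meets $C$. The radial contraction lifts to a piece. So a piece has a center, which is a point or ideal point of $C$.

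We note that $h\circ\tilde u\to0$ at the punctures. Let $g\in\pi$ be a loop around a puncture. Its displacement at $\tilde u$ tends to zero there. The set where the displacement of $g$ is less than $\varepsilon$ is convex. It meets $C$, because projection to $C$ does not increase displacement. For small $\varepsilon$ it lies over an arbitrarily small ball or horoball at the fixed point of $g$. This proves the assertion at a cone point, and shows that $\tilde u$ enters a piece at a cusp. In the latter case $u$ converges to a point of $\partial_{ijk}$ on no other boundary divisor. So, modulo $g$, the values of $\tilde u$ are obtained by pushing a compact subset of the piece further and further toward its center, and again $h\circ\tilde u\to0$.

The map $W'\to W$ is a covering over $W\setminus\N$. Call a continuous map $v:\tilde\Sigma\to W\setminus\N$ \emph{admissible} if it lifts to a $\pi$-equivariant map into $W'$ and equals $\tilde u$ near the punctures. Thus $\tilde u$ is admissible.

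\begin{lemma}\label{push}
For every $r_1>0$ there is an admissible $v$ with $h\circ v\leq r_1$.
\end{lemma}

\begin{proof}
Let $r_2=\max h\circ\tilde u$. A \emph{cluster} is a connected component of the union of $\N$ and the horoball pieces. By Lemma \ref{disjoint}, each cluster $w$ is of one of three kinds, and has a canonical center $y_w$ which belongs to all its mirrors:
\begin{itemize}
\item the $d$ mirrors through a cone point $y_w$ of $C$;
\item a horoball piece with ideal center $y_w$, together with the mirrors of $\N$ meeting it (we put $h(y_w)=0$);
\item a single mirror at positive distance from $C$, with $y_w$ its point nearest to $C$.
\end{itemize}

There is an $\eta\in(0,r_1/100)$ such that every ball of radius $20\eta$ centered in $\{h\leq r_2\}$ meets at most one cluster. Indeed, if its center lies deep in a cusp of $\B/\Gamma$, so does the projection of the center to $C$, and the ball lies in a horoball piece. The other centers lie over a compact subset of $\B/\Gamma$. For them the ball lies in a chart, where any two mirrors meet. If it also meets a horoball piece, then so does every mirror that it meets.

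By comparison with curvature $-\frac14$, the function $\psi=\sinh(h/2)$ satisfies $\psi''\geq\psi/4$ along unit speed geodesics. (This also gives the existence and uniqueness of the nearest points used above.) Hence there is an $\varepsilon\in(0,\eta/10)$ with the following property for all $R\in[r_1,r_2]$:
\begin{itemize}
\item[$(*)$] on a geodesic in $\{h\leq R\}$, we have $h\leq R-\varepsilon$ at all points whose distance from both ends is at least $\eta$.
\end{itemize}
It suffices to replace an admissible $v$ with $h\circ v\leq R$ by an admissible $v'$ with $h\circ v'\leq R-\varepsilon/4$.

Call $w$ \emph{low} if $h(y_w)\leq R-\varepsilon$, and \emph{high} otherwise. Let $\sigma(x)\in[0,1]$ be a continuous function of $h(x)$ which is $0$ for $h\leq R/4$ and $1$ for $h\geq R/2$. We perform two equivariant homotopies of $\{h\leq R\}$. By convexity neither increases $h$.

First, if $x$ is within $2\eta$ of a low cluster $w$, move it toward $y_w$ through the distance
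\[
\tau(x)\min\{\eta,\tfrac12\operatorname{dist}(x,y_w)\},\qquad
\tau(x)=\sigma(x)\min\{1,\,2-\operatorname{dist}(x,w)/\eta\}.
\]
By $(*)$ and convexity, the new point has $h\leq R-\tau(x)\varepsilon/2$. Consequently, after this move every point either has $h\leq R-\varepsilon/4$, or is at distance at least $\eta/2$ from all low clusters.

Second, move each point $x$ straight toward $C$ through the distance
\[
\tfrac14\sigma(x)\min\{\eta,\operatorname{dist}(x,\text{low clusters})\}.
\]
Let $v'$ be the result of applying both moves to $v$. Then $h\circ v'\leq R-\varepsilon/4$, and $v'=v$ near the punctures.

The tracks of the points of $v(\tilde\Sigma)$ avoid the mirrors of the low clusters. For the first move this is Lemma \ref{cat}, and for the second it is clear. A point whose track meets a high mirror is fixed by the first move and descends by $\eta/4>\varepsilon$ in the second. It therefore ends below all high mirrors. So $v'$ avoids $\N$.

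By $(*)$, a high mirror meets $\{h\leq R\}$ in a set of diameter at most $2\eta$. So a point whose track meets a high mirror $w$ starts within $3\eta$ of $y_w$. The balls of radius $4\eta$ about these centers are disjoint, and their stabilizers have finite image in $\Gamma'$. Hence the compact subset of $\Sigma$ over which the homotopy meets $\N$ has a neighborhood $A$ as in Lemma \ref{big}. That lemma gives a nonempty connected $\pi$-invariant subset of $\tilde\Sigma$ over which the homotopy avoids $\N$, and so lifts equivariantly to $W'$. The corresponding lift of $v'$ is equivariant on this subset, hence everywhere.
\end{proof}

\noindent{\bf Proof of Theorem \ref{rigid}.}
Remove from $L$ smaller open discs and horodiscs inside the chosen balls and horoballs. The remainder is compact modulo $\Gamma'$ and misses all mirrors, by Lemma \ref{toledo}. So for small $r_1$, its normal disc bundle of radius $2r_1$ misses all mirrors. Let $T\subset W$ be the lift of this bundle along $C$. For small $r_1$ the set $\{h\leq r_1\}$ is covered by the interiors of $T$ and of the pieces.

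Take $v$ from Lemma \ref{push}. Choose a subsurface $A\subset\Sigma$ containing neighborhoods of the punctures, such that $v$ maps into the pieces over $A$ and into $T$ over $\Sigma\setminus A$. Lemma \ref{big} applies to $A$. So the equivariant lift of $v$ sends a nonempty connected invariant subset of $\tilde\Sigma$ into a single component of the preimage of $T$ in $W'$. This component is invariant and is a tube along a single sheet. That sheet is invariant, hence good, and the step is complete.

After the last step no mirrors remain. So $W^\circ$ is the universal cover of $\M_{0,N}$, and $\pi$ acts on it by the monodromy of $u$. Let $\Sigma_0$ be $L/\Gamma'$ without its cone points. Since $C$ is convex, $C\cap W^\circ$ is the universal cover of $\Sigma_0$, and $\pi$ acts on it by deck transformations. We obtain a homomorphism $\varphi:\pi\to\pi_1(\Sigma_0)$ with $u_*=(u_0)_*\circ\varphi$, which lifts the isomorphism of orbifold groups in Lemma \ref{toledo}.

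A loop around a puncture preserves a piece, so $\varphi$ sends it to a conjugate of a power of the loop around the corresponding puncture. The exponent is $1$, because $u$ and $u_0$ are both transverse to the boundary divisors. So $\varphi$ is induced by a proper map $\Sigma\to\Sigma_0$ of degree one, and is surjective. Both groups are free of rank $4$, so $\varphi$ is an isomorphism. By the Dehn--Nielsen--Baer theorem it is induced by an orientation-preserving diffeomorphism. \qed

\end{document}
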